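\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ZBP}{\mathbb Z_{\beta}^+}
\newcommand{\ZMB}{\mathbb Z_{-\beta}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title{Confluent Parry numbers and $(-\beta)$-integers:\\ a short proof via fractional parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dombek, Mas\'akov\'a and V\'avra determined the bases $\beta>1$ for which the $(-\beta)$-integers fill the whole spectrum $X(-\beta)$. They also showed that these are the bases for which the $\beta$-integers and the $(-\beta)$-integers are generated by conjugated morphisms. We give a short self-contained proof of their theorem. It rests on one lemma, which follows the fractional part of the $(-\beta)$-expansion across a gap between two $(-\beta)$-integers. No admissibility criterion for digit strings is needed, and quadratic, Parry and non-Parry bases are treated together.
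\end{abstract}

\section{Introduction}\label{s:intro}

Among the bases of R\'enyi's number systems~\cite{Ren57}, a special place belongs to the confluent Parry numbers. These are the zeros $\beta>1$ of the polynomials
\begin{equation}\label{eq:confluent}
x^d-mx^{d-1}-\cdots-mx-n\,,\qquad d,m,n\in\N,\quad d\geq1,\quad m\geq n\geq1\,.
\end{equation}
By work of Frougny~\cite{Fr92}, in such a base every sum of non-negative powers of $\beta$ with coefficients from the digit set is a $\beta$-integer, whether or not its coefficients form an allowed string.

In the negative base systems of Ito and Sadahiro~\cite{IS09}, the corresponding question is whether the set $\ZMB$ of $(-\beta)$-integers equals the spectrum
\[
X(-\beta)=\Big\{\sum_{j=0}^N a_j(-\beta)^j : N\in\N,\ a_j\in\{0,1,\dots,\lfloor\beta\rfloor\}\Big\}\,.
\]
One may also ask when the gaps of $\ZMB$ are arranged like those of the set $\ZBP$ of non-negative $\beta$-integers. Mas\'akov\'a and V\'avra~\cite{MV14} studied both questions for quadratic bases. The general answer is due to Dombek, Mas\'akov\'a and V\'avra.

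\begin{thm}[\cite{DMV15}]\label{t:main}
For $\beta>1$, let $\varphi$ be the canonical morphism of $\beta$, whose alphabet may be infinite, and let $\psi$ be the antimorphism that fixes the word coding $\ZMB$. The following are equivalent.
\begin{enumerate}
\item[(1)] $\beta$ is a zero of a polynomial~\eqref{eq:confluent} in which $d$ is odd or $n=m$.
\item[(2)] The morphisms $\varphi^2$ and $\psi^2$ are conjugated.
\item[(3)] $\ZMB=X(-\beta)$.
\end{enumerate}
\end{thm}

The proof in~\cite{DMV15}, the only one we know of, works with digit strings. It uses the Ito--Sadahiro admissibility criterion, the extremal strings and gap formulas of~\cite{ADMP12}, and the quadratic case from~\cite{MV14}. For $(2)\Rightarrow(1)$ it treats non-Parry, non-simple Parry and simple Parry numbers in turn. For $(3)\Rightarrow(1)$ it combines several estimates that depend on how the expansion of $-\beta/(\beta+1)$ begins.

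Our aim is a proof that needs none of this. Every $\beta>1$ is a zero of a polynomial of the shape~\eqref{eq:confluent} with a \emph{real} constant term $n\in(0,m]$. For the first $d$ kinds of gaps of $\ZMB$, the fractional part of the $(-\beta)$-expansion can be written down explicitly (Lemma~\ref{l:key}). This computation gives $\psi$ when (1) holds, and it exhibits the obstruction when (1) fails.

Several ideas come from earlier work. Steiner~\cite{Ste12} describes $\ZMB$ by following intervals under the $(-\beta)$-transformation, and his sets $S_{-\beta}(x)$ are the fibres of our map $F$. The end points of our intervals $J_k$ come from the orbit of $-\beta/(\beta+1)$. This orbit is related to gap lengths in~\cite{ADMP12}, and for $\beta<2$ its first points were located by Kalle~\cite[Lemma~3.1]{Kal14}. From~\cite{DMV15} we keep the conjugating word, the idea of comparing gap lengths before comparing words, and the test number described in Section~\ref{s:comments}. The palindromes in Section~\ref{s:confluent} are familiar from~\cite{AMPF06}.

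Section~\ref{s:prelim} contains the definitions. In Section~\ref{s:confluent} we prove the main lemma and deduce $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$. The converse implications occupy Sections~\ref{s:21} and~\ref{s:31}, and Section~\ref{s:comments} adds two comments.

\section{Preliminaries}\label{s:prelim}

We write $|v|$ for the number of letters of a word $v$ and $\widetilde v$ for its mirror image. A morphism satisfies $\varphi(vw)=\varphi(v)\varphi(w)$, and an antimorphism satisfies $\psi(vw)=\psi(w)\psi(v)$. Two morphisms $\pi,\sigma$ over the same alphabet are \emph{conjugated} if there is a finite word $w$ such that
\[
\pi(a)w=w\sigma(a)\ \text{ for all letters }a\,,\qquad\text{or}\qquad w\pi(a)=\sigma(a)w\ \text{ for all letters }a\,.
\]
A real function on letters is extended to words additively. Throughout, $\N$ contains $0$ and $\tau=\frac12(1+\sqrt5)$.

\subsection{R\'enyi $\beta$-expansions}

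Define integers $c_1,c_2,\dots\geq0$ and real numbers $\Delta_0,\Delta_1,\dots$ by
\begin{equation}\label{eq:Delta}
\Delta_0=1\,,\qquad \beta\Delta_i=c_{i+1}+\Delta_{i+1}\,,\qquad 0<\Delta_{i+1}\leq1\,.
\end{equation}
Then $c_1\geq1$ and $\sum_{i\geq1}c_i\beta^{-i}=1$. The string $c_1c_2\cdots$ is the infinite R\'enyi expansion of unity, and the $\Delta_i$ are the gap lengths of $\ZBP$. The \emph{canonical morphism} of $\beta$ is
\[
\varphi(i)=0^{c_{i+1}}(i+1)\,,\qquad i\in\N\,,
\]
where letters $i$ and $j$ are identified whenever $\Delta_i=\Delta_j$. This uniform description is taken from~\cite{Ste12}. It gives the morphisms of Fabre~\cite{Fab95} when $\beta$ is a Parry number, that is, when there are finitely many distinct $\Delta_i$. Otherwise it gives a morphism over $\N$.

\subsection{Ito--Sadahiro $(-\beta)$-expansions}\label{s:IS}

Put $r=\frac1{\beta+1}$, $\ell=-\beta r=r-1$ and $I=[\ell,r)$. For $z\in\R$, let $\rho(z)$ be the element of $I$ congruent to $z$ modulo~$1$. The $(-\beta)$-transformation is
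\[
T:I\to I\,,\qquad T(x)=\rho(-\beta x)\,,
\]
and the digit produced by $x$ is $-\beta x-T(x)\in\{0,\dots,\lfloor\beta\rfloor\}$.

To expand $z\in\R$, one takes $k\in\N$ with $z/(-\beta)^k\in(\ell,r)$ and iterates $T$ on this point. The first $k$ digits form the integer part of the expansion. The remaining digits represent the \emph{fractional part}
\[
F(z)=T^k\big(z/(-\beta)^k\big)\,.
\]
This value does not depend on $k$, since $x\in(\ell,r)$ implies $-x/\beta\in(\ell,r)$ and $T(-x/\beta)=x$. Consequently,
\begin{equation}\label{eq:F}
F(-\beta z)=\rho\big(-\beta F(z)\big)\qquad\text{for all }z\in\R\,.
\end{equation}
The \emph{$(-\beta)$-integers} are the zeros of $F$. Clearly $-\beta\ZMB\subset\ZMB\subset X(-\beta)$.

If $\beta<\tau$, then $-1/\beta<\ell$. Hence $T^{-1}(0)=\{0\}$ and $\ZMB=\{0\}$. Condition (3) fails, there is no antimorphism $\psi$, and (1) fails because $\beta$ is not an integer and $\beta^2<\beta+1$. \emph{From now on we assume $\beta\geq\tau$.} Then
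\begin{equation}\label{eq:unit}
F(z)=\rho(z)\qquad\text{for }0\leq z\leq1\,.
\end{equation}
Indeed, we may take $k=1$ unless $\beta=\tau$ and $z=1$. In that case $-\beta\ell=1$, so~\eqref{eq:F} leads from $F(r)=\rho(r)=\ell$ to $F(\ell)=0$ and then to $F(1)=0$.

Thus $\ZMB$ contains all powers of $-\beta$. Its intersection with any bounded set is finite, because each $T^{-k}(0)$ is finite. So the line is tiled by the \emph{gaps} of $\ZMB$, the intervals $[x,y]$ between consecutive $(-\beta)$-integers.

\begin{de}\label{d:coding}
A \emph{coding} of $\ZMB$ assigns a letter to every gap so that:
\begin{itemize}
\item all gaps with letter $a$ have the same length $\lambda(a)$, and $\lambda(0)=1$;
\item if $[x,y]$ has letter $a$, then the gaps in $[-\beta y,-\beta x]$, read from left to right, spell a word $\psi(a)$ that depends only on $a$.
\end{itemize}
Its alphabet is the set of letters used.
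\end{de}

The antimorphism $\psi$ defined in this way fixes the bi-infinite word of all gaps, pointed at the origin. The coding meant in Theorem~\ref{t:main} is that of~\cite{ADMP12}. A gap is labelled by the highest position at which the expansions of its end points differ, and when $\varphi$ has a finite alphabet, labels of equal length are merged. We shall prove $(2)\Rightarrow(1)$ for \emph{every} coding.

\section{Confluent Parry numbers and the gaps of $\ZMB$}\label{s:confluent}

We first attach parameters $d,m,n$ to an arbitrary base. Put
\[
m=\lfloor\beta\rfloor\,,\qquad \delta_0=1\,,\qquad \delta_{k+1}=\beta\delta_k-m\,.
\]
Since $\delta_k-\delta_{k+1}=\beta^k(m+1-\beta)$, the sequence $(\delta_k)$ decreases strictly to $-\infty$. Let $d\geq1$ be the first index with $\delta_d\leq0$, and put
\[
n=\beta\delta_{d-1}=m+\delta_d\in(0,m]\,.
\]
Note that $d=1$ means $\beta=m=n$. We call $\beta$ \emph{exceptional} if $d$ is even and $n<m$.

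\begin{lem}\label{l:param}
Condition (1) holds if and only if $n\in\Z$ and $\beta$ is not exceptional.
\end{lem}

\begin{proof}
The recurrence gives $\beta^d=m\beta^{d-1}+\cdots+m\beta+n$, which proves sufficiency. Conversely, let $\beta$ satisfy (1) with parameters $d',m',n'$. If $d'=1$, then $\beta$ is an integer, so $d=1$ and $n=\beta$. If $d'\geq2$, dividing the equation by $\beta^{d'}$ gives $m'/\beta<1<m'/(\beta-1)$, so $m'=m$. Then $\delta_k\geq n'\beta^{k-d'}>0$ for $k<d'$, and $\delta_{d'}=n'-m\leq0$. Hence $d'=d$ and $n'=n$.
\end{proof}

By~\eqref{eq:Delta}, we have $\Delta_k=\delta_k$ for $k\leq d-1$. Hence the letters $0,\dots,d-1$ are distinct, and
\begin{equation}\label{eq:phi}
\varphi(k)=0^m(k+1)\ \text{ for }k\leq d-2\,,\qquad
\varphi(d-1)=\begin{cases}0^n&\text{if }n\in\Z,\\ 0^{\lfloor n\rfloor}e&\text{if }n\notin\Z,\end{cases}
\end{equation}
where $e$ is a letter with $\Delta_e=n-\lfloor n\rfloor<1$.

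We turn to the negative base. For $0\leq k\leq d-1$, define
\[
J_k=[\,\ell\delta_k,\ r\delta_k)\ \text{ for $k$ even},\qquad
J_k=(\ell\delta_{k-1},\ r\delta_{k+1}]\ \text{ for $k$ odd}.
\]
Each $J_k$ is a half-open subinterval of $I=J_0$ of length $\delta_k$; for odd $k$, use $\delta_{k+1}+\beta\delta_{k-1}=(\beta+1)\delta_k$. It contains $0$ unless $\beta$ is exceptional and $k=d-1$. From $-\beta r\delta_j=\ell\delta_j$ and $-\beta\ell\delta_j=m+r\delta_{j+2}$ we get
\[
-\beta J_k=(\ell\delta_k,\ m+r\delta_{k+2}]\ \text{ for $k$ even},\qquad
-\beta J_k=[\,\ell\delta_{k+1},\ m+r\delta_{k+1})\ \text{ for $k$ odd}.
\]
In other words, for $k\leq d-2$,
\begin{equation}\label{eq:shift}
\text{$-\beta J_k$ is $J_{k+1}$ with its right end point moved to the right by $m$.}
\end{equation}

\begin{de}\label{d:type}
Let $0\in J_k$. An interval $[x,y]$ of length $\delta_k$ is \emph{of type $k$} if, for every $z\in[x,y]$, the value $F(z)$ is whichever of $z-x$ and $z-y$ lies in $J_k$.
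\end{de}

Exactly one of the two numbers lies in $J_k$, because $J_k$ is half-open, has length $y-x$ and contains $0$. On such an interval $F$ vanishes at the end points and nowhere else, so the interval is a gap. Type $0$ means that $F(x+t)=\rho(t)$ for $0\leq t\leq1$. In particular, $[0,1]$ is of type $0$ by~\eqref{eq:unit}.

\begin{lem}\label{l:key}
Let $[x,y]$ be a gap of type $k$.
\begin{enumerate}
\item[(a)] If $k\leq d-2$ and $0\in J_{k+1}$, then $[-\beta y,-\beta x]$ consists of $m$ gaps of type $0$ followed by one gap of type $k+1$.
\item[(b)] If $k=d-1$ and $n\in\Z$, then $[-\beta y,-\beta x]$ consists of $n$ gaps of type $0$.
\item[(c)] If $k=d-2$ and $\beta$ is exceptional, then $-\beta y+m$ lies strictly inside a gap longer than $1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $s=-\beta y$ and $K=-\beta J_k$. Let $0\leq t\leq\beta\delta_k$ and $z=y-t/\beta$. Then $z-y\in J_k$ exactly when $t\in K$, so~\eqref{eq:F} gives
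\begin{equation}\label{eq:step}
F(s+t)=\begin{cases}\rho(t)&\text{if }t\in K,\\ \rho(t-\beta\delta_k)&\text{if }t\notin K.\end{cases}
\end{equation}

(a) Here $\beta\delta_k=m+\delta_{k+1}$. By~\eqref{eq:shift}, $K$ contains $[0,m]$, which gives the $m$ gaps of type $0$. Now let $t=m+u$ with $0\leq u\leq\delta_{k+1}$. By~\eqref{eq:shift} again, $t\in K$ exactly when $u\in J_{k+1}$. Since $\rho$ is the identity on $J_{k+1}$, formula~\eqref{eq:step} says that $F(s+m+u)$ is whichever of $u$ and $u-\delta_{k+1}$ lies in $J_{k+1}$. So the rest of the interval is of type $k+1$.

(b) As $\beta\delta_k=n$ is an integer, both lines of~\eqref{eq:step} read $F(s+t)=\rho(t)$.

(c) The right end point of $K$ is $m+r\delta_d<m$. Let $m-1<t<\beta\delta_k$. If $t\in K$, then $t$ is not an integer. If $t\notin K$, then $0<z-x<r$, so $t-\beta\delta_k=-\beta(z-x)\in(\ell,0)$ is not an integer. In both cases $F(s+t)\neq0$. Since $\beta\delta_k=m+\delta_{d-1}>m$, the claim follows.
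\end{proof}

Starting from $[0,1]$ and applying (a) repeatedly, we find gaps of all types $0,\dots,d-2$. If $\beta$ is not exceptional and $d\geq2$, one more step gives a gap of type $d-1$ whose left neighbour is of type $0$.

\begin{prop}\label{p:123}
Condition (1) implies conditions (2) and (3).
\end{prop}

\begin{proof}
By Lemma~\ref{l:param}, part (a) or part (b) of Lemma~\ref{l:key} applies to each type $0,\dots,d-1$. By induction, every interval $(-\beta)^j[0,1]$ is a union of gaps of these types. These intervals cover $\R$, so the types form a coding of $\ZMB$. Comparing Lemma~\ref{l:key} with~\eqref{eq:phi}, we see that $\psi(k)=\varphi(k)$ for every letter $k$. Thus $\psi(v)=\varphi(\widetilde v)$ for every word $v$.

Each word $\varphi(k)0^m$ is a palindrome, that is, $\varphi(k)0^m=0^m\widetilde{\varphi(k)}$. Applying $\varphi$ gives
\[
\varphi^2(k)\,\varphi(0^m)=\varphi(0^m)\,\psi^2(k)\,,
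\]
which is (2).

Let $y\in\ZMB$. The gaps to the right of $-\beta y$ spell an infinite concatenation of words $\psi(k)$. Each of these words begins with $0^m$ or consists of zeros, so the concatenation begins with $0^m$. Hence $-\beta y+\{0,\dots,m\}\subset\ZMB$. Starting from $0\in\ZMB$, we obtain $X(-\beta)\subset\ZMB$, which is (3).
\end{proof}

\begin{rem}
The coding by types is the coding meant in Theorem~\ref{t:main}. Both distinguish gaps by their lengths, so only the names of the letters need checking. For $d\leq2$ they are forced by $\lambda(0)=1$. For $d\geq3$, the gap $[0,1]$ has label $0$. Suppose that for each $j\leq k$, where $k\leq d-2$, label $j$ belongs to gaps of length $\delta_j$. Multiplication by $-\beta$ shifts expansions by one place, so the gaps in the image of a gap with label $k$ have labels at most $k+1$. One of them has the new length $\delta_{k+1}$, so its label is $k+1$.
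\end{rem}

\section{Proof of $(2)\Rightarrow(1)$ in Theorem~\ref{t:main}}\label{s:21}

We first show that conjugation determines the gap lengths. For finite alphabets this is an instance of the Perron--Frobenius theorem. The following argument works for infinite alphabets too.

\begin{lem}\label{l:lengths}
Let $\lambda$ be a positive function on the letters of $\varphi$ with $\lambda(0)=1$ and $\lambda\circ\varphi^2=\beta^2\lambda$. Then $\lambda(i)=\Delta_i$ for all $i$.
\end{lem}

\begin{proof}
The functions $g_\pm=\beta\lambda\pm\lambda\circ\varphi$ satisfy $g_\pm\circ\varphi=\pm\beta g_\pm$, that is,
\[
\pm\beta g_\pm(i)=c_{i+1}\,g_\pm(0)+g_\pm(i+1)\,.
\]
Comparison with~\eqref{eq:Delta} gives $g_+(i)=g_+(0)\Delta_i$. Since $|g_-|\leq g_+$, the sequence $g_-(i)$ is bounded. Iterating its recurrence therefore yields
\[
g_-(0)=g_-(0)\sum_{i\geq1}c_i(-\beta)^{-i}\,.
\]
As $c_1\geq1$, the sum is smaller than $\sum c_i\beta^{-i}=1$. So $g_-(0)=0$, and $g_-$ vanishes identically. Hence $\lambda(i)=g_+(i)/(2\beta)$ is proportional to $\Delta_i$, and the factor is $\lambda(0)=1$.
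\end{proof}

\begin{prop}\label{p:21}
If $\varphi^2$ and $\psi^2$ are conjugated for some coding of $\ZMB$, then (1) holds.
\end{prop}

\begin{proof}
Conjugation gives $\lambda\circ\varphi^2=\lambda\circ\psi^2=\beta^2\lambda$, so $\lambda(i)=\Delta_i$ by Lemma~\ref{l:lengths}. In particular, no gap is longer than $1$. By Lemma~\ref{l:key}(c), $\beta$ is not exceptional. It remains to show that $n\in\Z$.

Suppose that $n\notin\Z$. Then $n<m$, so $d$ is odd and $d\geq3$. The letter of a gap is determined by its length, so a gap of type $k$ has letter $k$. By~\eqref{eq:phi} and Lemma~\ref{l:key}(a),
\[
\varphi(0)=\psi(0)=0^m1=:P\,,\qquad \varphi(1)=\psi(1)=0^m2=:S\,.
\]
With $a=\lfloor n\rfloor<m$, we obtain
\[
\psi^2(0)=SP^m,\quad \varphi^2(0)=P^mS,\quad \varphi^2(1)=P^m\varphi(2),\quad \varphi^2(d-1)=P^a\varphi(e)\,.
\]
We rule out both directions of conjugation.

Assume that $w\varphi^2(b)=\psi^2(b)w$ for all letters $b$. The letter $1$ does not occur in $S$, so whenever a word $uPv$ ends with $S$, the word $v$ itself ends with $S$. From $wP^mS=SP^mw$ we see that $w$ ends with $S$. Then $wP^m\varphi(2)=\psi^2(1)w$ shows that $\varphi(2)$ ends with $S$. But $\lambda(\varphi(2))=\beta\delta_2<\beta\delta_1=\lambda(S)$, a contradiction.

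Assume that $\varphi^2(b)w=w\psi^2(b)$ for all letters $b$. In $P^mSw=wSP^m$, the first $2$ on the left is at position $|P^mS|$, and the right side has a $2$ at position $|wS|$. So $|w|\geq|P^m|$, and $w$ begins with $P^m$. Since $a<m$, the equation $P^a\varphi(e)w=w\psi^2(d-1)$ shows that $\varphi(e)w$ begins with $P$. Now $\lambda(\varphi(e))=\beta\Delta_e<\beta=\lambda(P)$, so $\varphi(e)$ is a proper prefix of $P$. Thus $\varphi(e)=0^j$ with $j\geq1$. Then $\varphi(e)w$ begins with $0^{m+1}$ and not with $P$, a contradiction.
\end{proof}

\section{Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{t:main}}\label{s:31}

\begin{prop}\label{p:31}
If $\ZMB=X(-\beta)$, then (1) holds.
\end{prop}

\begin{proof}
The assumption gives $-\beta y+m\in\ZMB$ for every $y\in\ZMB$. By Lemma~\ref{l:key}(c), $\beta$ is not exceptional. It remains to show that $n\in\Z$, which is clear if $d=1$.

For $d\geq2$, take a gap $[x,y]$ of type $d-1$ such that $[x-1,x]$ is of type $0$. By Lemma~\ref{l:key}(a) applied to $[x-1,x]$,
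\[
\ZMB\cap[-\beta x,-\beta x+m]=-\beta x+\{0,1,\dots,m\}\,.
\]
The $(-\beta)$-integer $-\beta y+m=-\beta x+(m-n)$ belongs to this set, so $n\in\Z$.
\end{proof}

Propositions~\ref{p:123}, \ref{p:21} and~\ref{p:31} together prove Theorem~\ref{t:main}.

\section{Comments and examples}\label{s:comments}

\begin{description}

\item[One test number.]
The proof of Proposition~\ref{p:31} uses a single element of the spectrum. Starting from $[x_0,y_0]=[0,1]$, Lemma~\ref{l:key}(a) produces the gaps
\[
[x_{k+1},y_{k+1}]=[-\beta y_k+m,\,-\beta x_k]\,.
\]
Continue this recurrence for all $k$. The element tested is $x_{d-1}$ when $d$ is even and $x_d$ when $d$ is odd. Hence $\ZMB=X(-\beta)$ if and only if the number written in base $-\beta$ as
\[
1(m0)^jm\bullet\,,\qquad j=\lfloor(d-1)/2\rfloor\,,
\]
is a $(-\beta)$-integer. Strings of this shape are also the ones examined in~\cite{DMV15}. For example, the zero $\beta\approx2.879$ of $x^3-3x^2+1$ has $m=2$, $d=3$ and $n\approx1.532$. The number $1202\bullet$ falls strictly inside the gap $[-2\beta,-2\beta+1]$.

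\item[The letter $0$.]
The normalization $\lambda(0)=1$ in Definition~\ref{d:coding} cannot be dropped. The base $\beta=\tau^2$ does not satisfy (1), and has $\varphi(0)=001$ and $\varphi(1)=01$. The gaps of $\ZMB$ have lengths $1$ and $\tau$, and its antimorphism is $0\mapsto01$, $1\mapsto011$, see~\cite{MV14}. If the names of the two gaps are exchanged, the antimorphism becomes $\psi(0)=100$, $\psi(1)=10$. Then $1\,\varphi^2(b)=\psi^2(b)\,1$ for both letters $b$.

\end{description}

\end{document}
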